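# The optimal over-penalization of Akaike's Information Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much should be added to Akaike's penalty. Fix the leading constant $C>1$ of an oracle inequality. For any finite collection of linear models in Gaussian noise, we show that the penalty $\sigma^2\frac{C+1}{C-1}(\ln C)D_m$ achieves this constant with deviation term $\frac{8C}{C-1}\sigma^2\ln(1/\beta)$, at every confidence level $1-\beta$. No selection rule achieves a smaller coefficient. A penalty proportional to the dimension is optimal if and only if its slope lies in an explicit interval, which never contains Akaike's value 2. The oracle inequality extends to affine estimators, with a log-determinant in place of the trace. The same constants govern histogram selection under the Kullback–Leibler divergence. This solves a minimax version of a problem of Saumard and Navarro, and shows that AIC and its usual corrections are strictly suboptimal.

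**MSC 2010 subject classifications:** 62G07, 62J05, 62C20.

**Key words and phrases:** model selection, AIC, over-penalization, optimal penalty, oracle inequality, affine estimators, bin size.

## 1 Introduction

Akaike's criterion [1] and Mallows' $C_p$ [18] charge each parameter twice the noise variance, because this makes the criterion an unbiased estimate of the risk. Experiments often favour a larger charge [2, 7, 20], and several corrections are in use, among them AICc [14] and the penalty of Birgé and Rozenholc [7].

Theory has not decided between these proposals. The nonasymptotic analysis of Birgé and Massart [5, 6, 19] accepts a wide range of penalties, and first-order efficiency holds for many perturbations of AIC. Over-penalization is discussed as an open problem in Arlot's survey [3, Section 8.4] and in its rejoinder.

Saumard and Navarro [20] gave the question a precise form. Their Problem 1 asks for the deterministic penalty that minimizes the constant in an oracle inequality required to hold with probability $1-\beta$. They propose a quantile of the ideal penalty as a candidate, and prove a sharp Kullback–Leibler (KL) oracle inequality for histograms, in the line of Castellan [8]. Their evidence that the correction improves on AIC is heuristic and numerical.

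Comparing penalties requires exact constants. The known oracle inequalities have the form
$$\text{selected loss}\ \le\ C\cdot\text{oracle loss}+B\sigma^2\big(\ln(1/\beta)+\text{complexity}\big),$$
with $B$ of order $1/(C-1)$. Theorem 1 of [3] has $B=2640/(C-1)$ for projections. Proposition 3.1 of Bellec [4] covers affine estimators with an unspecified constant, and Kneip [16] treats ordered smoothers. The value $C=1$ can be reached by mixing the estimators [17, 11, 4], but not by selecting one of them [15].

Minimax-regret choices of the penalty, for the expected loss, were studied by Sawa and Hiromatsu [21], Shibata [22] and Goldenshluger and Greenshtein [13]. Cavalier and Golubev [9] enlarge the unbiased penalty in inverse problems. As far as we know, neither the best value of $B$ nor the penalties that attain it have been identified.

Our contributions are the following.

- We prove a finite-sample oracle inequality with $B=8C/(C-1)$, for arbitrary linear models and a large class of affine estimators. It involves no other constant and no assumption on the signal (Theorem 3.1).
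- We show that this value cannot be improved by any selection rule, penalized or not (Theorem 3.2(a)).
- We show that attaining it requires over-penalization, by an amount confined to an explicit interval. AIC penalizes too little and the quantile penalty too much (Theorem 3.2(b)).
- We obtain the same conclusions for histograms in KL divergence, with no moment or approximation assumption on the density (Theorems 3.3 and 3.4). This gives the minimax constant in Problem 1 of [20] (Corollary 3.5).

Section 2 sets the framework and defines the penalty. The results are stated in Section 3 and the tools in Section 4. Section 5 contains the proofs.

## 2 Statistical Framework and Notations

### 2.1 Gaussian Estimator Selection

We observe $Y=s+\sigma\xi\in\mathbb R^N$, where $\xi$ is standard Gaussian and $\sigma$ is known. We are given finitely many affine estimators $\hat s_m=A_mY+\mathbf b_m$, $m\in\mathcal M$, whose matrices satisfy
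$$\|I-A_m/2\|_{\rm op}\le1. \tag{2.1}$$
This holds for all symmetric matrices with spectrum in $[0,4]$, hence for projections, ridge regression and smoothing splines. A *linear model* $S_m$ of dimension $D_m$ corresponds to the orthogonal projection onto $S_m$. We write
$$L_m=\|\hat s_m-s\|^2,\qquad L_*=\min_mL_m,\qquad {\rm RSS}_m=\|Y-\hat s_m\|^2 .$$
A *selection rule* is any map, possibly randomized, from the data to $\mathcal M$. A penalized rule minimizes ${\rm crit}(m)={\rm RSS}_m+{\rm pen}(m)$. For linear models, AIC is the choice ${\rm pen}(m)=2\sigma^2D_m$.

### 2.2 Histogram Models

We observe $n$ independent variables with law $P=f_*\mu$, where $\mu$ is a known probability measure. Their empirical law is $P_n$. Each $m\in\mathcal M_n$ indexes a partition $\Lambda_m$ with $d_m=D_m+1$ cells, and
$$f_m=\sum_{I\in\Lambda_m}\frac{P(I)}{\mu(I)}\mathbf 1_I,\qquad \hat f_m=\sum_{I\in\Lambda_m}\frac{P_n(I)}{\mu(I)}\mathbf 1_I,\qquad \mathcal K(f,f')=\int f\ln\frac f{f'}\,d\mu .$$
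A penalized rule minimizes $-P_n\ln\hat f_m+{\rm pen}(m)$, and AIC is ${\rm pen}(m)=D_m/n$. After multiplication by $2n$, KL losses and penalties are on the scale of Section 2.1 with $\sigma=1$.

### 2.3 The Optimal Over-Penalization

Fix $C>1$ and set
$$t=\frac{C-1}{C+1},\quad p=\frac{1+t}2,\quad q=\frac{1-t}2,\quad g=\frac t2,\quad B=\frac{8C}{C-1},\quad a=\frac2B .$$
These numbers satisfy
$$p+q=1,\qquad g-a=g^2/p,\qquad Ca-g=g^2/q. \tag{2.2}$$
For a square matrix $A$, define
$$F(A)=I-g(A+A^\top)+\frac{g^2}pA^\top A,\qquad G(A)=I+g(A+A^\top)+\frac{g^2}qA^\top A,$$
$$\pi_-(A)=-\frac1g\ln\det F(A),\qquad \pi_+(A)=\frac1g\ln\det G(A).$$
Proposition 4.1 shows that $\pi_-(A)\le\pi_+(A)$. Any number between the two will serve as a replacement for Mallows' term $2\,{\rm tr}A$.

Let $A$ be an orthogonal projection of rank $D$. On its range, $F(A)$ and $G(A)$ act as the scalars
$$F_1=1-a-g=\frac{1-t^2/2}{1+t},\qquad G_1=1+Ca+g=\frac{1-t^2/2}{1-t}.$$
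Hence $\pi_\pm(A)=\lambda_\pm D$, where $\lambda_-=-g^{-1}\ln F_1$ and $\lambda_+=g^{-1}\ln G_1$. Since $G_1/F_1=C$, the midpoint of $[\lambda_-,\lambda_+]$ is
$$\lambda_*=\frac{C+1}{C-1}\ln C .$$
The inequalities $\ln(1+t)>t-t^2/2>t+\ln(1-t^2/2)$ and $\ln G_1<Ca+g$ give
$$2<\lambda_-\le\lambda_+<\frac{C+3}2<C+1. \tag{2.3}$$

| $C$ | $B$ | $\lambda_-$ | $\lambda_*$ | $\lambda_+$ |
|---|---|---|---|---|
| 1.5 | 24 | 2.025 | 2.027 | 2.029 |
| 2 | 16 | 2.069 | 2.079 | 2.090 |
| 3 | 12 | 2.156 | 2.197 | 2.238 |
| 9 | 9 | 2.434 | 2.747 | 3.059 |

As $C\to1$ we have $\lambda_*-2\sim(C-1)^2/6$, so AIC is the limit of these penalties.

## 3 Theoretical Guarantees

### 3.1 An Oracle Inequality

**Theorem 3.1.** *Assume (2.1) and let the weights $x_m$ satisfy $\sum_me^{-x_m}\le1$. Let $\hat m$ be selected with the penalty*
$${\rm pen}(m)=\sigma^2\Big(\pi_m+4\,\frac{C+1}{C-1}\,x_m\Big),\qquad \pi_-(A_m)\le\pi_m\le\pi_+(A_m).$$
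*Then, for every signal $s$ and every $m\in\mathcal M$,*
$$\mathbb E\exp\Big(\frac{L_{\hat m}-CL_m}{B\sigma^2}\Big)\le e^{x_m}. \tag{3.1}$$
*Consequently $\mathbb EL_{\hat m}\le\min_m\{C\,\mathbb EL_m+B\sigma^2x_m\}$, and for every $\beta\in(0,1)$, with probability at least $1-\beta$,*
$$L_{\hat m}\le\min_m\Big\{CL_m+\frac{8C}{C-1}\,\sigma^2\Big(2x_m+\ln\frac1\beta\Big)\Big\}. \tag{3.2}$$

For linear models one may take
$${\rm pen}(m)=\sigma^2\,\frac{C+1}{C-1}\,\big(D_m\ln C+4x_m\big).$$
With uniform weights this amounts to multiplying Akaike's penalty by $\lambda_*/2$. The rule does not depend on $\beta$.

### 3.2 Optimality and the Need for Over-Penalization

Here $\sigma=1$, and $z=\ln(1/\beta)$ tends to infinity along a sequence. Two models suffice for the lower bounds.

**Definition.** A sequence of pairs of linear models $(S,S')$, of dimensions $D\ge D'\ge1$, is *flat* if $D'=o(z)$ and the smallest principal angle $\psi$ between $S$ and $S'$ is positive and tends to zero.

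Two lines at a small angle are an example, and they remain one if orthogonal directions are added to the first. We say that a rule *fails at level $B'$* if, for all large $z$, some signal satisfies
$$\mathbb P\big(L_{\hat m}>CL_*+B'z\big)>e^{-z}.$$
The rule may depend on $z$, on $C$ and on the two models. By Theorem 3.1, a penalty $\lambda D_m$ with $\lambda\in[\lambda_-,\lambda_+]$ fails at no level $B'>B$.

**Theorem 3.2.** *Fix $C>1$.*

*(a) On any flat sequence with $D=o(z)$, every selection rule fails at every level $B'<B$.*

*(b) There exist $\kappa,\delta_0>0$ such that for each $\delta\in(0,\delta_0]$ there is a level $B'>B$ with the following property. On any flat sequence with $(D-D')/z\to\delta$, a rule with a deterministic penalty fails at level $B'$ whenever, along the sequence,*
$$\frac{{\rm pen}(S)-{\rm pen}(S')}{D-D'}\notin[\lambda_--\kappa\delta,\ \lambda_++\kappa\delta]. \tag{3.3}$$

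Thus $8C/(C-1)$ is the exact price of the leading constant $C$. **The penalty $\lambda D_m$ attains it if and only if $\lambda\in[\lambda_-,\lambda_+]$.** By (2.3), AIC attains it for no value of $C$.

The gap can be appreciable. Take $s=0$ and the models $\{0\}$ and $\mathbb R^k$. By Cramér's theorem, AIC suffers a loss above $2k$ with probability $\exp(-k(1-\ln2)/2+o(k))$, while the oracle loss is zero. Its deviation constant is therefore at least $4/(1-\ln2)\approx13.04$ for every $C$, whereas $B\to8$ as $C\to\infty$.

The quantile penalty of [20] errs in the other direction. For two Gaussian models it is twice the upper $(\beta/2)$-quantile of $\chi^2_{D_m}$. In the setting of (b), Cramér's theorem shows that its slope tends to $2(1+\ln(u/\delta))$, where $u>2$ solves $u-\delta-\delta\ln(u/\delta)=2$. This exceeds $\lambda_++\kappa\delta$ for small $\delta$.

### 3.3 Histogram Selection

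We use the following set of assumptions **(SA)**, for a constant $c_0\ge2$.

- **(P1)** ${\rm Card}(\mathcal M_n)\le n^{c_0}$.
- **(P2)** $d_m\le c_0\,n/(\ln n)^2$ for all $m$.
- **(Asm)** $f_*\ge1/c_0$, and $f_*\ln f_*$ is $\mu$-integrable.
- **(Alr)** For all $I\in\Lambda_m$ and $J\in\Lambda_{m'}$, we have $\mu(I)\ge1/(c_0d_m)$, and $\mu(I\cap J)$ is either zero or at least $(c_0d_md_{m'})^{-c_0}$.

Regular partitions of $[0,1]$ satisfy (Alr). Let $N_n$ be the larger of $1$ and the number of models with $D_m\le(\ln n)^4$.

**Theorem 3.3.** *Assume (SA) and take ${\rm pen}(m)=\lambda D_m/(2n)$ with $\lambda\in[\lambda_-,\lambda_+]$. There is $n_0=n_0(c_0,C)$ such that, for $n\ge n_0$ and $n^{-c_0}\le\beta<1$, with probability at least $1-\beta$,*
$$\mathcal K(f_*,\hat f_{\hat m})\le C\min_m\mathcal K(f_*,\hat f_m)+\frac{4C}{C-1}\cdot\frac{\ln(1/\beta)+2\ln N_n+1}n .$$

The moment and bias assumptions of [20, Theorem 3.2] are not needed. On the other hand, that theorem holds for all $n$ and needs only the first part of (Alr). For regular partitions $\ln N_n=O(\ln\ln n)$, which is negligible when $\beta$ is a power of $1/n$.

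**Theorem 3.4.** *Let $z=z_n\to\infty$ with $z\le c_0\ln n$. Consider the regular partitions of $[0,1]$ with $d$ and $d'$ bins, where $d>d'$ are coprime, $d'\to\infty$ and $d'=o(z)$. Both parts of Theorem 3.2 hold for this pair, with $D=d-1$, $D'=d'-1$, losses $2n\mathcal K(f_*,\hat f_m)$ and penalties multiplied by $2n$. The signal is replaced by a density with values in $[1/2,2]$.*

Part (a) applies to the choice between two consecutive numbers of bins. Part (b) applies to AIC, to AICc and to the Birgé–Rozenholc penalty, whose slopes in (3.3) tend to 2. It also applies to the explicit penalty ${\rm pen}_+$ of [20] with any fixed constant, since for $1\le D_m\le\ln(n+1)$ and large $n$ that penalty differs from AIC by a term that does not depend on $m$. Each of these criteria is strictly suboptimal for every $C>1$.

We can now give the minimax answer to Problem 1 of [20]. That problem has no additive remainder, so we work with densities whose approximation errors are at least $r$.

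**Corollary 3.5.** *Fix $\alpha\in(0,c_0]$ and $\varrho>0$, and set $\beta=n^{-\alpha}$ and $r=\varrho\ln(1/\beta)/n$. Let $K_n$ be the infimum of the constants $K$ such that every collection of regular partitions of $[0,1]$ satisfying (P2) admits a selection rule with*
$$\mathbb P\Big(\mathcal K(f_*,\hat f_{\hat m})\le K\min_m\mathcal K(f_*,\hat f_m)\Big)\ge1-\beta$$
*for all $f_*$ satisfying (Asm) and $\min_m\mathcal K(f_*,f_m)\ge r$. Then*
$$K_n\longrightarrow\big(1+2/\sqrt\varrho\,\big)^2 .$$
*The limit is attained by the penalty $\lambda_*D_m/(2n)$ with $C=1+2/\sqrt\varrho$.*

**Remark 3.6.** Optimality is meant in the worst case over collections, to first order as $\beta\to0$. A particular collection may allow a smaller remainder. We do not determine the best coefficient of $\ln{\rm Card}(\mathcal M)$ at fixed $\beta$. We also leave open whether one data-driven rule can be optimal for all $C$ at once.

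## 4 Probabilistic and Analytical Tools

Throughout this section $\sigma=1$.

### 4.1 A Comparison Inequality

Bounding an exponential moment for each pair of estimators and then summing is a standard method; see [4]. The gain here comes from writing the integrand exactly as a weighted geometric mean of two Gaussian densities, in the spirit of Chernoff's bound for tests [10].

**Proposition 4.1.** *Every square matrix $A$ satisfies $\pi_-(A)\le\pi_+(A)$. Under (2.1), for all $s,m,m'$,*
$$\mathbb E\exp\Big\{\frac{L_m-CL_{m'}}B+\frac g2\big({\rm RSS}_{m'}-{\rm RSS}_m\big)\Big\}\le\exp\Big\{\frac g2\big(\pi_-(A_m)-\pi_+(A_{m'})\big)\Big\}.$$

### 4.2 Geometry of Flat Pairs

Let $(S,S')$ be flat, with projections $\Pi,\Pi'$. Choose unit vectors $u\in S$ and $u'\in S'$ with $\langle u,u'\rangle=\cos\psi$. By maximality of this inner product, $\Pi u'=u\cos\psi$ and $\Pi'u=u'\cos\psi$. Hence the plane $E={\rm span}(u,u')$ is invariant under both projections. Let $w,w'\in E$ be the unit normals to $u,u'$, oriented so that $\langle w,w'\rangle=\cos\psi$.

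Given $b>0$ and $\theta\in\mathbb R$, define $s(\theta)\in E$ by
$$\langle s(\theta),w\rangle=\theta+b,\qquad\langle s(\theta),w'\rangle=\theta-b .$$
Then $\|s(\theta)\|\le2(|\theta|+b)/\sin\psi$. Also $s(\theta)=s(0)+\theta y$, where $y=(w+w')/(1+\cos\psi)$ satisfies
$$\|y\|\to1,\qquad\|\Pi y\|=\|\Pi'y\|\to0. \tag{4.1}$$

Put $U=S\cap S'^\perp$ and $W=\Pi S'+S'$. Then $S=U\oplus\Pi S'$, $U\perp W$ and $E\subset W$. Moreover $\dim W\le2D'$ and $\dim U=D-o(z)$. Let $\zeta=\langle\xi,w\rangle$, let $V$ be the squared norm of the component of $\xi$ in $U$, and let $\xi_0$ be its component in $W\cap w^\perp$. These three variables are independent, and $\mathbb P(\|\xi_0\|^2\le4D')\ge1/2$. Primes refer to $S'$.

**Lemma 4.2.** *Take the signal $s(\theta)$. If $b,\theta,\zeta=O(\sqrt z)$ and $\|\xi_0\|^2\le4D'$, then uniformly*
$$L=(\theta+b)^2+V+o(z),\qquad L'=(\theta-b)^2+o(z),$$
$${\rm RSS}-{\rm RSS}'=4b(\theta+\zeta)-V+o(z).$$

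### 4.3 Gaussian Approximation for Two Histograms

Fix $m,m'$, and call *atoms* the sets $I\cap J$ of positive measure, with $I\in\Lambda_m$ and $J\in\Lambda_{m'}$. Let $\bar f$ be the density equal to $P(K)/\mu(K)$ on each atom $K$. Set
$$\bar L_m=2n\mathcal K(\bar f,\hat f_m),\qquad\mathcal B_m=2n\mathcal K(\bar f,f_m),\qquad R_m=\mathcal B_m+D_m .$$
Define the same quantities for $m'$, and put $R=R_m+R_{m'}$.

Let $H\subset L^2(P)$ be the space of centred functions that are constant on atoms. Let $S,S'\subset H$ consist of those that are constant on the cells of $\Lambda_m$ and $\Lambda_{m'}$ respectively. Define $s,Z\in H$ by
$$s=\sqrt n\,(\ln\bar f-P\ln\bar f),\qquad Z=\sqrt n\Big(\frac{P_n(K)}{P(K)}-1\Big)\ \text{ on each atom }K .$$
For $\xi\in H$, write $L(\xi),L'(\xi),{\rm RSS}(\xi),{\rm RSS}'(\xi)$ for the quantities of Section 2.1 computed from $Y=s+\xi$. The notation $\tilde O$ hides powers of $\ln n$ and is uniform under the stated assumptions.

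**Lemma 4.3.** *Assume (Asm), (Alr) and $R=\tilde O(1)$.*

*(i) If $\|Z\|=\tilde O(1)$, then up to errors $\tilde O(n^{-1/2})$,*
$$\bar L_m=L(Z),\qquad\bar L_{m'}=L'(Z),\qquad2nP_n\ln(\hat f_{m'}/\hat f_m)={\rm RSS}(Z)-{\rm RSS}'(Z).$$

*(ii) For every fixed $c>0$, an extension of the probability space carries a standard Gaussian vector $\xi$ of $H$ such that, with probability at least $1-n^{-c}$, we have $\|\xi\|=\tilde O(1)$ and the same formulas hold with $\xi$ in place of $Z$.*

We use the following result of Zaitsev [23, Theorem 1.1], in the coupling form given by the Strassen–Dudley theorem [12, Section 11.6]. A sum $Z$ of independent centred vectors of $\mathbb R^k$, each of norm at most $\tau$, can for each $x>0$ be coupled with a centred Gaussian vector $\xi$ of the same covariance so that
$$\mathbb P(\|Z-\xi\|>x)\le c_1k^{5/2}\exp\big(-x/(c_1k^{5/2}\tau)\big), \tag{4.2}$$
where $c_1$ is an absolute constant.

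## 5 Proofs

### 5.1 Proofs Related to Section 4

**Proof of Proposition 4.1.** Put $T(A)=I-(g/p)A$ and $T'(A)=I+(g/q)A$. Then
$$F=p\,T^\top T+qI,\qquad G=pI+q\,T'^\top T'.$$
Consider the $2N\times N$ matrices
$$X=\begin{pmatrix}\sqrt p\,T(A)\\ \sqrt q\,I\end{pmatrix},\qquad X'=\begin{pmatrix}\sqrt p\,I\\ \sqrt q\,T'(A)\end{pmatrix}.$$
The Cauchy–Binet formula and the Cauchy–Schwarz inequality give
$$\det F(A)\det G(A)\ge\det(X^\top X')^2=\det\big(I+g(A-A^\top)\big)^2\ge1,$$
the last step because $A-A^\top$ is skew-symmetric. This is the first claim.

Let $e=\hat s_m-s$ and $e'=\hat s_{m'}-s$. We have ${\rm RSS}_m=\|\xi\|^2-2\langle\xi,e\rangle+\|e\|^2$, and similarly for $m'$. Using (2.2) and $1/B=a/2$, we obtain the identity
$$\frac{L_m-CL_{m'}}B+\frac g2({\rm RSS}_{m'}-{\rm RSS}_m)-\frac{\|\xi\|^2}2=-\frac p2\Big\|\xi-\frac gpe\Big\|^2-\frac q2\Big\|\xi+\frac gqe'\Big\|^2 .$$
The right-hand side is $-1/2$ times a nonnegative quadratic polynomial in $\xi$. The matrix of its quadratic part is
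$$M=p\,T(A_m)^\top T(A_m)+q\,T'(A_{m'})^\top T'(A_{m'})=F(A_m)+G(A_{m'})-I .$$
The expectation in the statement is therefore at most $(\det M)^{-1/2}$, provided $M$ is positive definite.

Condition (2.1) reads $A^\top A\preceq2(A+A^\top)$. Since $g/p<1/2$, it implies $qI\preceq F\preceq I$ and $G\succeq I$. Write $F=F(A_m)$ and $\Gamma=G(A_{m'})-I\succeq0$. Then $M=F+\Gamma$ is positive definite and, since $F^{-1}\succeq I$,
$$\det M=\det F\cdot\det\big(I+\Gamma^{1/2}F^{-1}\Gamma^{1/2}\big)\ge\det F(A_m)\det G(A_{m'}).$$
This proves the inequality. ∎

**Proof of Lemma 4.2.** For any linear model and any signal,
$$L=\|(I-\Pi)s\|^2+\|\Pi\xi\|^2,$$
$${\rm RSS}-\|\xi\|^2=\|(I-\Pi)s\|^2+2\langle(I-\Pi)s,\xi\rangle-\|\Pi\xi\|^2. \tag{5.1}$$
Here $(I-\Pi)s=(\theta+b)w$ and $(I-\Pi')s=(\theta-b)w'$. Since $\Pi w=0$ and $\|\Pi'w\|=\sin\psi$, we have $\|\Pi\xi\|^2=V+o(z)$ and $\|\Pi'\xi\|^2=o(z)$. Finally $\langle\xi,w'\rangle=\zeta\cos\psi+\langle\xi_0,w'\rangle=\zeta+o(\sqrt z)$. Substituting in (5.1) gives the lemma. ∎

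**Proof of Lemma 4.3.** We first record facts that hold for every pair. Put $h=\ln(\bar f/f_m)$ and
$$p_1=2n\mathcal K(f_m,\hat f_m),\qquad p_2=2n\mathcal K(\hat f_m,f_m),\qquad\Delta_m=2n(P_n-P)h .$$
The Pythagorean identities for histograms [19, Section 7.3] give
$$\bar L_m=\mathcal B_m+p_1,\qquad2nP_n\ln(\bar f/\hat f_m)=\mathcal B_m+\Delta_m-p_2. \tag{5.2}$$

Let $r_I=P_n(I)/P(I)-1$ and $\chi_m^2=n\sum_{I\in\Lambda_m}P(I)r_I^2=\|\Pi Z\|^2$. If $\max_I|r_I|\le\eta\le1/2$, Taylor's formula gives
$$p_1=(1+O(\eta))\chi_m^2,\qquad p_2=(1+O(\eta))\chi_m^2. \tag{5.3}$$

Let $\mathbb E_m$ denote conditional expectation given $\Lambda_m$ under $P$. Then $\mathbb E_me^{-h}=1$, so that
$$\mathbb E_mh=\mathbb E_m(e^{-h}-1+h),\qquad\mathcal B_m=2nP(e^{-h}-1+h)\ge2nP\frac{h^2}{2+|h|}. \tag{5.4}$$

Now let $R=\tilde O(1)$. There are $\tilde O(1)$ atoms, and $1/P(K)=\tilde O(1)$ for each of them. By (5.4), $\|h\|_\infty=\tilde O(n^{-1/2})$. Hence
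$$\|\mathbb E_mh\|_\infty=\tilde O(1/n),\qquad\mathcal B_m=nPh^2+\tilde O(n^{-1/2}).$$
Since $\ln f_m$ is constant on the cells of $\Lambda_m$, we have $(I-\Pi)s=\sqrt n\,(h-\mathbb E_mh)$. It follows that, up to $\tilde O(n^{-1/2})$,
$$\mathcal B_m=\|(I-\Pi)s\|^2,\qquad\Delta_m=2\sqrt n\,\langle h,Z\rangle=2\langle(I-\Pi)s,Z\rangle. \tag{5.5}$$
When $\|Z\|=\tilde O(1)$, (5.3) holds with $\eta=\tilde O(n^{-1/2})$. The same reasoning applies to $m'$. Comparing (5.2) with (5.1) proves (i).

The vector $Z$ is a sum of $n$ independent centred vectors of norm $\tilde O(n^{-1/2})$, and its covariance is the identity of $H$. By (4.2) and the Gaussian tail bound, there is a coupling such that $\|Z-\xi\|=\tilde O(n^{-1/2})$ and $\|\xi\|=\tilde O(1)$ with probability at least $1-n^{-c}$. As $\|(I-\Pi)s\|$ and $\|(I-\Pi')s\|$ are $\tilde O(1)$, (ii) follows from (i) and (5.1). ∎

### 5.2 Proofs Related to Sections 3.1 and 3.2

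**Proof of Theorem 3.1.** By scaling, take $\sigma=1$. The coefficient of $x_m$ in the penalty is $2/g$. Proposition 4.1 and the constraint on $\pi_m$ therefore give, for all $m,m'$,
$$\mathbb E\exp\Big\{\frac{L_m-CL_{m'}}B+\frac g2\big({\rm crit}(m')-{\rm crit}(m)\big)\Big\}\le e^{x_{m'}-x_m}. \tag{5.6}$$
Since ${\rm crit}(\hat m)\le{\rm crit}(m')$, summing over $m$ proves (3.1). Jensen's inequality gives the bound in expectation. Finally, (3.1) yields
$$\mathbb E\sum_m\exp\Big\{\frac{L_{\hat m}-CL_m}B-2x_m\Big\}\le1,$$
and Markov's inequality gives (3.2). ∎

In the next proof we take $\theta>0$ and $b=\theta/t$. Then
$$b-\theta=\frac{2\theta}{C-1},\qquad b+\theta=C(b-\theta),\qquad(b+\theta)^2-C(b-\theta)^2=\frac{B\theta^2}2. \tag{5.7}$$

**Proof of Theorem 3.2(a).** Fix $\eta\in(0,1)$ with $(1-\eta)B>B'$, and set $\theta^2=2(1-\eta)z$. Let $\mathbb P_0$ and $\mathbb P_\pm$ correspond to the signals $s(0)$ and $s(\pm\theta)$. Put $\xi=Y-s(0)$. Let $\Omega$ be the event that the component of $\xi$ in $S+S'$ has squared norm at most $2(D+D')=o(z)$. Then $\mathbb P_0(\Omega)\ge1/2$.

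On $\Omega$, (4.1) gives
$$\frac{d\mathbb P_\pm}{d\mathbb P_0}=\exp\Big(\pm\theta\langle y,\xi\rangle-\frac{\theta^2\|y\|^2}2\Big)=e^{-(1-\eta)z+o(z)}. \tag{5.8}$$
Under the signal $s(\pm\theta)$ the noise is $\xi\mp\theta y$. On $\Omega$, its projections onto $S$ and $S'$ have squared norm $o(z)$, again by (4.1). The losses on $\Omega$ are therefore
$$L=(b\pm\theta)^2+o(z),\qquad L'=(b\mp\theta)^2+o(z). \tag{5.9}$$

The rule selects one of the two models on a part of $\Omega$ of $\mathbb P_0$-probability at least $1/4$. Choose the sign for which this model has the larger loss. By (5.7) and (5.9), on that part
$$L_{\hat m}-CL_*=(1-\eta)Bz+o(z).$$
By (5.8), its probability under the chosen signal exceeds $e^{-z}$ for large $z$. ∎

**Proof of Theorem 3.2(b).** We treat the two sides of (3.3) together. Set
$$(\varepsilon,\omega,v,\lambda)=\begin{cases}(1,\ 1,\ 1/F_1,\ \lambda_-)&\text{if the slope is too small},\\(-1,\ -C,\ 1/G_1,\ \lambda_+)&\text{if the slope is too large}.\end{cases}$$
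In both cases,
$$v(1-a\omega-\varepsilon g)=1,\qquad\ln v=\varepsilon g\lambda. \tag{5.10}$$
Let $\kappa$ be the larger of the two values of $(|v-\lambda|+1)^2$. Put
$$\ell=\lambda-\varepsilon\kappa\delta,\qquad k=\delta z,\qquad\tau=g\kappa\delta^2/8,$$
and define $\theta>0$ by
$$\frac{B\theta^2}2+\omega vk=(1+2\tau)Bz. \tag{5.11}$$
Choose $\delta_0$ so small that $\kappa\delta\le1$ and $\theta^2\ge z$ for all $\delta\le\delta_0$, in both cases. We use the signal $s(\varepsilon\theta)$ and set
$$\gamma=\frac{\varepsilon(v-\ell)k}{4b}=\frac{\varepsilon g(v-\ell)k}{2\theta}.$$
For a small fixed $\eta\in(0,1)$, consider the event
$$\mathcal E=\Big\{\gamma-2\eta\sqrt z\le\theta+\varepsilon\zeta\le\gamma-\eta\sqrt z,\quad|V-vk|\le\eta^2z,\quad\|\xi_0\|^2\le4D'\Big\}.$$

*The wrong model is selected on $\mathcal E$.* By Lemma 4.2, (3.3) and $b\ge\sqrt z$,
$$\varepsilon\big({\rm crit}(S)-{\rm crit}(S')\big)\le4b(\theta+\varepsilon\zeta)-\varepsilon(V-\ell k)+o(z)\le-3\eta z+o(z).$$
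So the rule selects $S$ if $\varepsilon=1$, and $S'$ if $\varepsilon=-1$. In either case, Lemma 4.2, (5.7) and (5.11) give
$$L_{\hat m}-CL_*\ge\frac{B\theta^2}2+\omega V-o(z)\ge(1+2\tau)Bz-C\eta^2z-o(z). \tag{5.12}$$

*The probability of $\mathcal E$.* The variable $V$ is chi-square with $k+o(z)$ degrees of freedom. By independence and Cramér's theorem,
$$\mathbb P(\mathcal E)\ge\exp\big(-J-O(\eta)z-o(z)\big),\qquad J=\frac{(\theta-\gamma)^2}2+\frac k2(v-1-\ln v).$$
Dividing (5.11) by $B$ gives $(1+2\tau)z=\theta^2/2+a\omega vk/2$. Hence, by (5.10),
$$J-(1+2\tau)z=\frac{\gamma^2}2+\frac k2\Big(v(1-a\omega-\varepsilon g)-1+\varepsilon g\ell-\ln v\Big)=\frac{\gamma^2}2-\frac{g\kappa\delta^2z}2 .$$
The last term equals $4\tau z$. Since $(v-\ell)^2\le\kappa$, $\theta^2\ge z$ and $g<1/2$, we also have $\gamma^2/2\le g^2\kappa\delta^2z/8\le\tau z/2$. Therefore $J\le(1-3\tau/2)z$.

Choose $\eta$ small enough. For large $z$ we then have $\mathbb P(\mathcal E)\ge e^{-(1-\tau)z}$, and the right-hand side of (5.12) exceeds $(1+3\tau/2)Bz$. The claim follows with $B'=(1+\tau)B$. ∎

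### 5.3 Proofs Related to Section 3.3

**Proof of Theorem 3.3.** Put $z=\ln(1/\beta)$ and $x=B(z+2\ln N_n+1)$. For any pair $(m,m')$,
$$2n\mathcal K(f_*,\hat f_m)=2n\mathcal K(f_*,\bar f)+\bar L_m .$$
The first term is nonnegative and is the same for $m'$. So if the inequality of the theorem fails, then for some pair the following event occurs:
$$\mathcal E(m,m')=\big\{m\text{ has a criterion at most that of }m',\ \ \bar L_m-C\bar L_{m'}>x\big\}.$$
We split the pairs according to the deterministic number $R$.

*Pairs with $R\le(\ln n)^4$.* There are at most $N_n^2$ of them. Apply Lemma 4.3(ii) with $c=3c_0+1$. Then apply Markov's inequality to (5.6), with the weights set to zero. This gives, uniformly,
$$\mathbb P(\mathcal E(m,m'))\le e^{-x/B+o(1)}+n^{-3c_0-1}.$$
By (P1), these pairs contribute at most $e^{-z-1+o(1)}+n^{-c_0-1}$ in total.

*Pairs with $R>(\ln n)^4$.* We claim that, outside an event of probability $n^{-c_0-1}$, all these pairs satisfy
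$$p_1=D_m+o(R),\qquad p_2=D_m+o(R),\qquad\Delta_m=o(R), \tag{5.13}$$
together with the same estimates for $m'$, uniformly. There are polynomially many pairs and cells. It thus suffices to prove each estimate with a failure probability that is an arbitrary fixed power of $1/n$.

By (Asm), (Alr) and (P2), the function $h=\ln(\bar f/f_m)$ satisfies
$$\|h\|_\infty\le\max_K\ln\big(c_0/\mu(K)\big)=O(\ln n).$$
So (5.4) gives $nPh^2=O(\mathcal B_m\ln n)$. Bernstein's inequality then yields
$$\Delta_m=O\big(\sqrt{\mathcal B_m}\,\ln n+(\ln n)^2\big)=o(R).$$

Every cell has $\nu_I:=nP(I)\ge(\ln n)^2/c_0^3$. By the binomial Chernoff bound, $\max_I|r_I|\le(\ln n)^{-1/4}$ except with probability smaller than any power of $1/n$. By (5.3), it remains to show that $\chi_m^2=D_m+o(R)$.

The cell counts are distributed as independent Poisson variables $N_I$ of means $\nu_I$, conditioned on an event of probability at least $1/(e\sqrt n)$. In the Poisson model, set
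$$U_I=\frac{(N_I-\nu_I)^2}{\nu_I}\,\mathbf 1_{|N_I-\nu_I|\le\nu_I}.$$
The Chernoff bound gives $\mathbb P(U_I>u)\le2e^{-u/3}$. The fourth central moment of $N_I$ gives $1-4/\nu_I\le\mathbb EU_I\le1$. By Bernstein's inequality for sub-exponential variables,
$$\sum_IU_I=d_m+O\Big(\frac{d_m}{(\ln n)^2}+\sqrt{d_m\ln n}+\ln n\Big)=D_m+o(R).$$
Conditioning multiplies the failure probability by at most $e\sqrt n$. When $\max_I|r_I|\le1$, the sum equals $\chi_m^2$. This proves (5.13).

Suppose now that (5.13) holds and that $m$ has a criterion at most that of $m'$. By (5.2),
$$\mathcal B_m+(\lambda-1)D_m\le\mathcal B_{m'}+(\lambda-1)D_{m'}+o(R).$$
Since $\lambda>2$, this implies $R_m\le(\lambda-1)R_{m'}+o(R)$. In particular $R=O(R_{m'})$, and so
$$\bar L_m\le(\lambda-1+o(1))\,\bar L_{m'}.$$
By (2.3), $\lambda-1<(C+1)/2<C$. Hence $\mathcal E(m,m')$ does not occur for large $n$.

The total failure probability is at most $e^{-z-1+o(1)}+2n^{-c_0-1}$. For $n\ge n_0$ this is at most $e^{-z}$, because $e^{-z}\ge n^{-c_0}$. ∎

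**Proof of Theorem 3.4.** Let $\mu$ be Lebesgue measure on $[0,1]$, and let $S,S'\subset L^2(\mu)$ be the centred step functions on the two partitions. In both parts of the theorem, $d=O(\ln n)$.

*The pair is flat.* The projections of $x\mapsto x-1/2$ onto $S$ and onto $S'$ both converge to that function, so $\psi\to0$.

For a lower bound on $\psi$, take unit vectors $u\in S$ and $u'\in S'$. Atoms have length at least $1/(dd')$, so $\|u-u'\|_\infty\le d\,\|u-u'\|$. By coprimality, $u'$ is continuous at each jump of $u$. Each jump of $u$ is therefore at most $2d\,\|u-u'\|$. As $u$ is centred with norm one, its oscillation is at least one. Hence $\psi\ge1/(2d^2)$.

*The densities.* It follows that the signals $s(\theta)$ used in Section 5.2 have supremum norm $\tilde O(1)$. Let $f_\theta$ be the density proportional to $\exp(s(\theta)/\sqrt n)$. It equals $1+\tilde O(n^{-1/2})$ and is constant on atoms. Thus $\bar f=f_\theta$ and $R=\tilde O(1)$, and Lemma 4.3 applies to $f_*=f_\theta$.

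On functions that are constant on atoms, the inner products of $P$ and $\mu$ agree up to a factor $1+\tilde O(n^{-1/2})$. The corresponding centrings, projections and standard Gaussian vectors then differ by operators of norm $\tilde O(n^{-1/2})$. All vectors involved have norm $\tilde O(1)$. So Lemma 4.3 and (5.5) remain valid with the geometry of $L^2(\mu)$ and the signal $s(\theta)$.

*Part (b).* Apply Lemma 4.3(ii) with $c=c_0+1$. The event $\mathcal E$ of Section 5.2 has probability at least $e^{-(1-\tau)z}$, while the coupling fails with probability $o(e^{-z})$. The inequalities obtained on $\mathcal E$ have margins proportional to $z$, which absorb the errors $\tilde O(n^{-1/2})$.

*Part (a).* Write $Z_\theta$ for the vector $Z$ formed with $P=f_\theta\mu$. There are $d+d'-1$ atoms, so the event $\Omega=\{\|Z_0\|^2\le2(d+d')\}$ has probability at least $1/2$ under $f_0$. Since
$$f_{\pm\theta}/f_0=1\pm\theta y/\sqrt n+\tilde O(1/n),$$
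Taylor's formula gives on $\Omega$, up to $\tilde O(n^{-1/2})$,
$$Z_{\pm\theta}=Z_0\mp\theta y,\qquad nP_n\ln\frac{f_{\pm\theta}}{f_0}=\pm\theta\langle y,Z_0\rangle-\frac{\theta^2\|y\|^2}2 .$$
Together with Lemma 4.3(i), this yields (5.8) and (5.9). The proof of Theorem 3.2(a) now applies unchanged. ∎

**Proof of Corollary 3.5.** Let $z=\alpha\ln n$ and $C=1+2/\sqrt\varrho$, so that $2nr=8z/(C-1)^2$. The oracle loss is at least $r$, and $\ln N_n=o(z)$. By Theorem 3.3, with probability at least $1-\beta$ the ratio of the selected loss to the oracle loss is at most
$$C+\frac{Bz(1+o(1))}{2nr}=C+C(C-1)+o(1)=C^2+o(1).$$

For the converse, fix $C'\in(1,C)$. Apply the construction of Theorem 3.4(a) with $C'$ in place of $C$, to the partitions with $d'=\lfloor\sqrt z\rfloor$ and $d=d'+1$ bins. By (5.5) and (5.7), both densities $f_*=f_{\pm\theta}$ satisfy
$$2n\min_m\mathcal K(f_*,f_m)=\frac{8(1-\eta)z}{(C'-1)^2}+o(z),$$
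which exceeds $2nr$ when $\eta$ is small and $n$ is large. By (5.7)–(5.9), every rule has a loss ratio $C'^2+o(1)$ with probability larger than $\beta$ under one of these densities. Hence $\liminf K_n\ge C'^2$, and we let $C'$ increase to $C$. ∎

## References

[1] H. Akaike. Information theory and an extension of the maximum likelihood principle. In *Second International Symposium on Information Theory*, 267–281, 1973.

[2] S. Arlot. Model selection by resampling penalization. *Electron. J. Stat.*, 3:557–624, 2009.

[3] S. Arlot. Minimal penalties and the slope heuristics: a survey. arXiv:1901.07277, 2019. Rejoinder, arXiv:1909.13499.

[4] P. C. Bellec. Optimal bounds for aggregation of affine estimators. *Ann. Statist.*, 46:30–59, 2018.

[5] L. Birgé and P. Massart. Gaussian model selection. *J. Eur. Math. Soc.*, 3:203–268, 2001.

[6] L. Birgé and P. Massart. Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields*, 138:33–73, 2007.

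[7] L. Birgé and Y. Rozenholc. How many bins should be put in a regular histogram. *ESAIM Probab. Stat.*, 10:24–45, 2006.

[8] G. Castellan. Modified Akaike's criterion for histogram density estimation. Technical report 99.61, Université Paris-Sud, 1999.

[9] L. Cavalier and Yu. Golubev. Risk hull method and regularization by projections of ill-posed inverse problems. *Ann. Statist.*, 34:1653–1677, 2006.

[10] H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.*, 23:493–507, 1952.

[11] A. S. Dalalyan and J. Salmon. Sharp oracle inequalities for aggregation of affine estimators. *Ann. Statist.*, 40:2327–2355, 2012.

[12] R. M. Dudley. *Real Analysis and Probability*. Cambridge University Press, 2002.

[13] A. Goldenshluger and E. Greenshtein. Asymptotically minimax regret procedures in regression model selection and the magnitude of the dimension penalty. *Ann. Statist.*, 28:1620–1637, 2000.

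[14] C. M. Hurvich and C.-L. Tsai. Regression and time series model selection in small samples. *Biometrika*, 76:297–307, 1989.

[15] A. Juditsky, P. Rigollet and A. B. Tsybakov. Learning by mirror averaging. *Ann. Statist.*, 36:2183–2206, 2008.

[16] A. Kneip. Ordered linear smoothers. *Ann. Statist.*, 22:835–866, 1994.

[17] G. Leung and A. R. Barron. Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory*, 52:3396–3410, 2006.

[18] C. L. Mallows. Some comments on $C_p$. *Technometrics*, 15:661–675, 1973.

[19] P. Massart. *Concentration Inequalities and Model Selection*. Lecture Notes in Mathematics 1896, Springer, 2007.

[20] A. Saumard and F. Navarro. Finite sample improvement of Akaike's Information Criterion. arXiv:1803.02078, 2018.

[21] T. Sawa and T. Hiromatsu. Minimax regret significance points for a preliminary test in regression analysis. *Econometrica*, 41:1093–1101, 1973.

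[22] R. Shibata. Selection of the number of regression variables; a minimax choice of generalized FPE. *Ann. Inst. Statist. Math.*, 38:459–474, 1986.

[23] A. Yu. Zaitsev. On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions. *Probab. Theory Related Fields*, 74:535–566, 1987.
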